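\documentclass[12pt, reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[parfill]{parskip}
\usepackage[colorlinks,citecolor=cyan,linkcolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\boa}{\boldsymbol{\alpha}}
\newcommand{\bob}{\boldsymbol{\beta}}
\newcommand{\Xr}{X_{\mathrm{red}}}
\newcommand{\Xb}{X_{\mathrm{blue}}}
\newcommand{\tend}{\mathrm{end}}
\newcommand{\tthru}{\mathrm{thru}}
\newcommand{\tstart}{\mathrm{start}}

\begin{document}

\title[Sleek summands: a short proof]{Heegaard Floer homology of sleek multi-orbits:\\ a short proof}
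\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a pseudo-Anosov flow, and a collection of closed orbits relative to which it has no perfect fits, Alfieri and Tsang associated a sutured Heegaard Floer chain complex whose generators represent closed multi-orbits. They proved that each sleek multi-orbit determines a direct summand with one-dimensional homology. We give a short proof of this theorem that takes place in the veering branched surface itself, without dynamic planes or cores. The proof also identifies the summand. It is the tensor product of the chain complex of an acyclic cube complex built from the red sectors with the cochain complex of one built from the blue sectors.
\end{abstract}

\maketitle

\section{Introduction}

A pseudo-Anosov flow $\phi$ on a closed oriented $3$-manifold $Y$ preserves two transverse singular foliations. Orbits converge in forward time along the leaves of one, and in backward time along the leaves of the other. Let $\cC$ be a nonempty finite collection of closed orbits that includes the singular ones, and blow it up to get a flow $\phi^\sharp$ on $Y^\sharp=Y\setminus\nu(\cC)$. We always assume that $\phi$ has \emph{no perfect fits} relative to $\cC$, so that no closed orbit of $\phi^\sharp$ is homotopic to the reverse of a closed orbit.

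Under this assumption $Y^\sharp$ contains a veering branched surface $B$ that encodes the flow. Alfieri and Tsang \cite{AT25a} turned $B$ into a sutured Heegaard diagram, and so obtained a chain complex $SFC(\phi,\cC)$ over $\F=\mathbb{Z}/2$ that computes $SFH(Y^\sharp)$. Its generators are the embedded multi-loops of a directed graph $G_+$, which consists of the branch locus $G$ of $B$ and one diagonal in each sector. Each generator $\x$ represents a closed multi-orbit $\gamma_\x$ of $\phi^\sharp$.

\subsection{Sleek multi-orbits}

A multi-orbit usually has many representatives in $G_+$. They are related by \emph{strums}, which push a diagonal to the boundary of its sector. The multi-orbit $\gamma$ is \emph{sleek} if all its representatives are embedded. Our purpose is to give a simpler proof of the main theorem of \cite{AT25b}, in the most general form stated there.

\begin{thm}[Alfieri--Tsang {\cite[Theorems 1.7 and 6.1]{AT25b}}]\label{thm:main}
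For every sleek multi-orbit $\gamma$ of $\phi^\sharp$, the generators $\x$ with $\gamma_\x=\gamma$ span a direct summand $SFC(\phi,\cC,\gamma)$ of the chain complex $SFC(\phi,\cC)$, and
\[H_*(SFC(\phi,\cC,\gamma))\cong\F.\]
\end{thm}

Each sector of $B$ is either red or blue. Fix a representative of $\gamma$ in $G$. The multi-loops that can be reached from it using only red sectors are the cells of a finite cube complex $\Xr$. In the same way the blue sectors give a cube complex $\Xb$. The homology is computed by the K\"unneth formula from the following more precise statement.

\begin{thm}\label{thm:product}
If $\gamma$ is sleek, then $\Xr$ and $\Xb$ have the $\F$-homology of a point, and there is an isomorphism of chain complexes
\[SFC(\phi,\cC,\gamma)\cong C_*(\Xr)\otimes C^*(\Xb).\]
\end{thm}

The proof has three steps.
\begin{enumerate}
\item The condition that a domain connects two states gives an equation between $1$-chains of $G_+$. The coefficients of the diagonals in this equation determine the differential (Section~\ref{sec:differential}).
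\item Any nonempty set of sectors of one color has a free edge. So sectors of one color can be discarded one at a time, and this proves acyclicity (Section~\ref{sec:onecolor}).
\item Red and blue strums never interfere with each other, and this gives the tensor product (Section~\ref{sec:homology}).
\end{enumerate}

\subsection{Relation with earlier work}

Theorem~\ref{thm:main} and the formula for the differential in Proposition~\ref{prop:differential} are due to Alfieri and Tsang, whose proof is the only other one we know. They obtain the formula from three results of \cite{AT25a} on the shape of effective domains, followed by a case analysis of boundary arcs. To compute the homology they pass to the universal cover and use the dynamic planes of Landry, Minsky and Taylor \cite{LMT23}. These give each orbit an annulus, a half-open annulus or a M\"obius band. They prove that this surface has a maximal core, by showing that certain branch rays diverge, and then induct on cores with a mapping cone argument.

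Step (1) replaces their analysis of domains, and steps (2) and (3) replace the dynamic planes and cores. We keep their idea of removing one sector at a time by a mapping cone, but apply it to the sectors of $B$ itself. Orientation-reversing orbits, branch loops and multi-orbits with several components then need no separate treatment. Our inputs are the definitions, the shape of a sector and standard facts about domains, all stated in Section~\ref{sec:background}.

The cube complexes are cyclic versions of the Squier complexes of Guba and Sapir \cite{GS06}, and are close to the state complexes of Abrams and Ghrist \cite{AG04}. The induction in Section~\ref{sec:onecolor} amounts to cutting along hyperplanes, which Genevois \cite{Gen18} did for Squier complexes. Lemma~\ref{lem:survive} is a form of the familiar cancellation of an innermost pair of inverse letters in a partially commutative group.

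Alfieri and Tsang also show, using a construction of Fried, that pants-irreducible multi-orbits are sleek \cite[Proposition 4.12]{AT25b}. This makes their Theorem 1.5 a special case of Theorem~\ref{thm:main}. That inclusion involves no Floer theory, and we neither use nor reprove it. In Section~\ref{sec:applications} we obtain their count of short orbits of a suspension flow directly from Theorem~\ref{thm:main}.

{\bf Notational conventions.} Homology has coefficients in $\F$. Paths and loops in $G_+$ are directed. A \emph{multi-loop} is a finite, possibly empty, collection of loops, and it is \emph{embedded} if it visits each vertex at most once. A path or multi-loop is denoted by the same letter as its integral $1$-chain. Note that \emph{an embedded multi-loop is the only multi-loop with its $1$-chain}. An embedded multi-loop $c$ \emph{contains} a path $P$ if the chain $c-P$ is nonnegative, that is, if the edges of $P$ are distinct and belong to $c$.

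\section{Background material and review of previous work}\label{sec:background}

\subsection{Veering branched surfaces}

We need only the following features of a veering branched surface $B$. See \cite[Section 3]{Tsa23} and \cite[Lemma 4.6]{LMT24}; in the latter the edges are directed the opposite way.

The branch locus of $B$ is a finite directed graph $G$. Two strands cross at each vertex $v$, and strand $i\in\{1,2\}$ arrives along a half-edge $a_i$ and leaves along a half-edge $b_i$. A path \emph{goes straight} at $v$ if it stays on one strand, and \emph{turns} otherwise. Three sheets of $B$ meet along each edge. Six sheets meet at $v$, one for each pair of half-edges.

Each sector is a disk bounded by two paths from its \emph{bottom corner} to its \emph{top corner}. We call these paths its \emph{flanks}. We write a flank as
\[P=e_0e_1\cdots e_\delta,\qquad v_i=\text{the terminal vertex of }e_i.\]
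Then $\delta\geq1$, and $P$ turns at $v_0$ and goes straight at $v_1,\dots,v_{\delta-1}$. The edge $e_0$ is a \emph{bottom side} of the sector, the path $e_1\cdots e_\delta$ is a \emph{top side}, and the corner between them is a \emph{side corner}.

Among the sheets at $v$, therefore, $b_1b_2$ is a bottom corner, $a_1a_2$ is a top corner, and $a_1b_2$ and $a_2b_1$ are side corners. Along $a_1b_1$ and $a_2b_2$ a top side passes through $v$. We record two consequences.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} Each vertex $v$ is the bottom corner of exactly one sector $S(v)$, whose flanks begin with the two edges of $G$ leaving $v$. It is the top corner of exactly one sector, whose flanks end with the two edges of $G$ entering $v$.
\item\label{B2} An edge of $G$ from $u$ to $v$ occurs exactly three times in flanks: as a bottom side of $S(u)$, in a top side that ends at $v$, and in a top side that passes through $v$.
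\end{enumerate}

\subsection{Multi-loops and closed orbits}

The graph $G_+$ is $G$ together with a \emph{diagonal} in each sector, directed from the bottom corner to the top corner. Let $d_P$ denote the diagonal of the sector with flank $P$. A \emph{strum} across this sector replaces $d_P$ by $P$ in a multi-loop, so it adds the chain $P-d_P$. The equivalence relation generated by strums is called \emph{sweep-equivalence}.

Sweep-equivalence classes of loops correspond bijectively to closed orbits of $\phi^\sharp$, each loop being homotopic to its orbit. This correspondence comes from \cite{LMT23, AT25a} and is recalled in \cite[Theorem 2.7]{AT25b}. It defines $\gamma_\x$, and in proving Theorem~\ref{thm:main} we need it only to translate the statement: a sleek multi-orbit $\gamma$ is the same thing as \emph{a sweep-equivalence class $\K$ of multi-loops, all of which are embedded}. We fix such a class from now on. It is finite, because $G_+$ is.

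\subsection{The Heegaard diagram and its states}

We recall the admissible sutured diagram $(\Sigma,\boa,\bob)$ of \cite[Section 4]{AT25a}. Let $\Sigma_0$ be the boundary of a regular neighborhood of $G$. It consists of a tube for each edge and a four-holed sphere for each vertex.
\begin{itemize}
\item Each sector $S$ gives a curve $\beta_S=S\cap\Sigma_0$. These curves cut each tube into three strips, and draw on each sphere the complete graph on its four holes.
\item The curve $\alpha_v$ lies on the sphere at $v$ and separates $a_1,b_1$ from $a_2,b_2$. It crosses the arcs of the four corners at $v$ once each, and misses the other two arcs.
\item The \emph{cusp strip} of a tube is the one between the two top sides. The cusp strips join up into annuli disjoint from $\boa\cup\bob$, and $\Sigma$ is $\Sigma_0$ cut along the cores of these annuli.
\end{itemize}
Thus the points of $\alpha_v\cap\beta_S$ are the corners of $S$ at $v$. A \emph{state} is a set of corners with exactly one on each curve, and $SFC(\phi,\cC)$ has the states as a basis.

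Define a linear map $\mu$ from formal sums of corners to $1$-chains of $G_+$. It sends a bottom corner to $0$, a side corner to the bottom side that ends there, and a top corner to the diagonal that ends there. Then $\mu$ is a bijection from states to embedded multi-loops \cite[Propositions 4.6 and 4.12]{AT25a}, and we identify the two. The state of a multi-loop $c$ consists of the corners corresponding to its edges and the bottom corners at the vertices it misses. In particular $SFC(\phi,\cC,\gamma)$ is the span of $\K$.

\subsection{Domains}

An \emph{elementary domain} is a component of $\Sigma\setminus(\boa\cup\bob)$ that misses $\partial\Sigma$. A \emph{domain} $D$ is an integer combination of elementary domains, and it is \emph{effective} if its coefficients are nonnegative. It \emph{connects} $\x$ to $\y$ if the part $\partial_\alpha D$ of its boundary that lies on $\boa$ satisfies $\partial\partial_\alpha D=\y-\x$. We use three standard facts.
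\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The coefficient of $\y$ in $\partial\x$ is the sum of the holomorphic disk counts of the effective domains of Maslov index one that connect $\x$ to $\y$ \cite{OS04, Juh06}.
\item\label{F2} The Maslov index is additive under juxtaposition of domains \cite{OS04}.
\item\label{F3} Suppose that $\x$ is connected to $\y$ by an embedded polygon with convex corners, which meets $\x\cup\y$ only in its corners. Then the polygon has index one \cite{Lip06}, and its count is $1$ modulo $2$ \cite[proof of Theorem 10.3]{OSS12}.
\end{enumerate}

\section{The differential on sleek states}\label{sec:differential}

\subsection{Elementary domains and colors}

The contents of this subsection are known from \cite{AT25a, AT25b}. We derive them from the definition of the diagram so that the signs can be checked.

Every strip other than a cusp strip lies between a bottom side and a top side, and we label it by that top side. Along strand $i$ at a vertex $v$ there are three top sides. One ends at $v$, one passes through $v$ and one starts at $v$; call them $\tend_i$, $\tthru_i$ and $\tstart_i$.

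The $\beta$-curves cut the sphere at $v$ into four triangles. Let $\{i,j\}=\{1,2\}$. In the triangle $a_ib_ia_j$, the curve $\alpha_v$ closes off the strip of $\tend_j$ at $a_j$, and the rest of the triangle joins two cusp strips. In the triangle $a_ib_ib_j$, it closes off the strip of $\tstart_j$ at $b_j$, and the rest joins two strips of $\tthru_i$. Going once around $\alpha_v$, we therefore see the following regions.
\begin{equation}\label{eq:table}
\begin{array}{l|c|c|c|c}
\text{arc of }\alpha_v & a_1a_2\to a_1b_2 & a_1b_2\to b_1b_2 & b_1b_2\to a_2b_1 & a_2b_1\to a_1a_2\\ \hline
\text{toward strand }1 & \tend_1 & \tthru_1 & \tstart_1 & \text{cusp}\\
\text{toward strand }2 & \text{cusp} & \tstart_2 & \tthru_2 & \tend_2
\end{array}
\end{equation}

So there is one elementary domain $D_P$ for each flank $P=e_0\cdots e_\delta$, formed by the strips along its top side. It is a polygon with $2\delta+2$ sides. If $P$ belongs to the sector $S$, these sides lie in cyclic order on
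\begin{equation}\label{eq:sides}
\beta_S,\ \alpha_{v_0},\ \beta_{S(v_0)},\ \alpha_{v_1},\ \dots,\ \beta_{S(v_{\delta-1})},\ \alpha_{v_\delta}.
\end{equation}
Every second corner of $D_P$ is a side corner, and these are the ends of the bottom sides $e_0,\dots,e_\delta$. The others are the bottom corners at $v_0,\dots,v_{\delta-1}$ and the top corner of $S$. Hence there is a sign $\varepsilon_P=\pm1$ such that
\begin{equation}\label{eq:corners}
\partial\partial_\alpha D_P=\varepsilon_P\Big(\sum\text{side corners of }D_P-\sum\text{other corners of }D_P\Big).
\end{equation}
Call $P$, and its top side, \emph{red} if $\varepsilon_P=1$ and \emph{blue} if $\varepsilon_P=-1$. This recovers the usual coloring rule of a veering branched surface.

\begin{lemma}\label{lem:color}
The sectors and vertices of $B$ can be colored red and blue so that:
\begin{enumerate}
\item each flank has the same color as its sector and its vertices $v_0$ and $v_\delta$;
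\item each edge of $G$ occurs once in a red top side and once in a blue top side.
\end{enumerate}
\end{lemma}

\begin{proof}
The first and third arcs in \eqref{eq:table} end at a side corner, and the other two start at one. Regions in different rows induce opposite orientations on $\alpha_v$. So $\tend_1,\tend_2,\tstart_1,\tstart_2$ have a common color, which we assign to $v$, and $\tthru_1,\tthru_2$ have the other color. Give each sector the color of its top corner. Then (1) holds, and (2) follows from \ref{B2}.
\end{proof}

\subsection{Effective domains}

\begin{prop}\label{prop:differential}
The span of $\K$ is a direct summand of $SFC(\phi,\cC)$. For $c\in\K$,
\[\partial c=\sum_{\substack{P\text{ red}\\ c\text{ contains }d_P}}[\,c-d_P+P\,]\ +\sum_{\substack{P\text{ blue}\\ c\text{ contains }P}}[\,c-P+d_P\,],\]
where brackets denote the generator with the given $1$-chain.
\end{prop}

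\begin{proof}
First consider a strum $c'=c-d_P+P$ within $\K$. The vertices visited by $c'$ but not by $c$ are $v_0,\dots,v_{\delta-1}$. So by \eqref{eq:corners}, the domain $D_P$ connects $c$ to $c'$ if $P$ is red, and $c'$ to $c$ if $P$ is blue. Since $c'$ is embedded, the edges of $P$ have distinct initial vertices and distinct terminal vertices, and so the curves \eqref{eq:sides} are distinct. Thus $D_P$ is an embedded polygon that meets the two states only in its corners. By \ref{F3} it has index one and contributes the stated term.

Now let $D=\sum_Pm_PD_P$ be any effective domain, connecting a state $\x$ to a state $\y$. Applying $\mu$ to $\y-\x=\partial\partial_\alpha D$ and using \eqref{eq:corners} gives
\[\mu(\y)-\mu(\x)=\sum_P\varepsilon_Pm_P\,(P-d_P).\]
Compare the coefficients of the diagonal $d$ of a sector with flanks $P$ and $P'$. On the right it is $-\varepsilon_P(m_P+m_{P'})$, and on the left it is $0$ or $\pm1$. Hence $m_P+m_{P'}\leq1$. If equality holds, then $d$ belongs to $\mu(\x)$ when the sector is red, and to $\mu(\y)$ when it is blue. So in the rearranged equation
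\begin{equation}\label{eq:common}
\mu(\x)+\sum_{P\text{ red}}m_P\,(P-d_P)=\mu(\y)+\sum_{P\text{ blue}}m_P\,(P-d_P),
\end{equation}
the left side is the chain of a multi-loop obtained from $\mu(\x)$ by red strums, and the right side is the chain of one obtained from $\mu(\y)$ by blue strums.

Suppose that $\x$ or $\y$ lies in $\K$. Then one of these two multi-loops is embedded, so they are equal. Hence $\x$, $\y$ and all the intermediate multi-loops lie in $\K$, and by \ref{F1} the span of $\K$ is a direct summand. Moreover $D$ is a juxtaposition of $\sum_Pm_P$ polygons as in the first paragraph. By \ref{F2} it has index one only if it is a single such polygon.
\end{proof}

\begin{rmk}
Equation \eqref{eq:common} does not require sleekness. It reproves \cite[Lemma 1.3]{AT25b}, on which the refined $\mathrm{spin}^c$-grading of that paper is based.
\end{rmk}

\section{Sectors of one color}\label{sec:onecolor}

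Throughout this section $A$ is a set of sectors that all have the same color.

\begin{defn}
The cube complex $X_A$ has one cell for each element of $\K$. A multi-loop that contains exactly $k$ diagonals of sectors in $A$ is a $k$-cube, and its $2k$ facets are its strums across these sectors.
\end{defn}

The facets fit together because strums across different sectors commute. Traversing a $1$-cube of $X_A$ is a \emph{sweep}: one removes from a multi-loop a flank of a sector in $A$, and inserts the other flank of that sector. We will show that every component of $X_A$ is acyclic. This takes two lemmas.

\subsection{Free edges and shortest sequences}

An edge of $G$ is \emph{free} for $A$ if it occurs exactly once in the flanks of the sectors in $A$.

\begin{lemma}\label{lem:free}
If $A$ is nonempty, then it has a free edge.
\end{lemma}

\begin{proof}
Say that $A$ is red, and suppose it has no free edge. Let $S(u)\in A$, and consider an edge of $G$ from $u$ to $v$. Then $S(u)$ has a side corner at $v$, so $v$ is red and a top side of $S(u)$ starts at $v$. The first edge of this top side has no other occurrence in a red top side, by Lemma~\ref{lem:color}(2). As it is not free, it must be a bottom side of a sector in $A$. That is, $S(v)\in A$.

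By induction, every nontrivial path in $G$ starting at $u$ ends at a red vertex. But an edge leaving $u$ lies in a blue top side, and this leads to a blue vertex.
\end{proof}

Given a sequence of sweeps $c_0,\dots,c_k$, we say that an edge of $c_0$ \emph{survives} if it belongs to none of the removed flanks.

\begin{lemma}\label{lem:survive}
Let $c_0,\dots,c_k$ be a shortest sequence of sweeps between two vertices of $X_A$. Let $P$ be a path in $G$ contained in both $c_0$ and $c_k$. If one edge of $P$ survives, then all of them do.
\end{lemma}

\begin{proof}
We induct on $k$, the case $k=0$ being trivial. If the claim fails, then $P$ has two consecutive edges, meeting at a vertex $v$, of which one, $e$, survives and the other, $f$, does not. Assume that $e$ enters $v$ and $f$ leaves it. The opposite case is the same, with the sector whose top corner is $v$ in place of $S(v)$.

A removed flank that contains an edge leaving $v$ must begin with that edge, since otherwise it would contain $e$. By \ref{B1}, the corresponding sweep is across $S(v)$ and exchanges the two edges $f,f'$ of $G$ leaving $v$. Let $Q$ and $Q'$ be the flanks of $S(v)$ that begin with $f$ and $f'$.

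The first sweep to remove $f$, say $c_{i-1}\to c_i$, thus replaces $Q$ by $Q'$. Since $c_k$ contains $f$, a later sweep removes $f'$. The first one to do so, say $c_j\to c_{j+1}$, replaces $Q'$ by $Q$. The sequence $c_i,\dots,c_j$ is again shortest, both its ends contain $Q'$, and $f'$ survives along it. By induction all of $Q'$ survives along it. Its sweeps can therefore be performed with $Q$ in place of $Q'$. This joins $c_{i-1}$ to $c_{j+1}$ with two fewer sweeps, a contradiction.
\end{proof}

\subsection{Acyclicity}

\begin{prop}\label{prop:acyclic}
We have $H_i(X_A)=0$ for all $i>0$.
\end{prop}

\begin{proof}
We induct on $|A|$. If $A$ is empty, then $X_A$ is discrete. Otherwise Lemma~\ref{lem:free} gives a free edge $e$, lying in a flank $P$ of a sector $S\in A$. Let $P'$ be the other flank of $S$, let $d$ be its diagonal, and put $A'=A\setminus\{S\}$.

A strum across a sector of $A'$ neither adds nor removes $d$ or $e$. No element of $\K$ contains both $d$ and $e$, because replacing $d$ by $P$ would repeat $e$. Hence $X_{A'}$ is a disjoint union of subcomplexes $U$, $V$ and $W$, whose cells contain $d$, contain $e$, and contain neither, respectively. Replacing $d$ by $P$ or by $P'$ defines chain maps
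\[s\colon C_*(U)\to C_*(V),\qquad s'\colon C_*(U)\to C_*(W),\]
and $C_*(X_A)$ is the mapping cone of $(s,s')$. This gives an exact sequence
\[H_i(V\sqcup W)\longrightarrow H_i(X_A)\longrightarrow H_{i-1}(U)\xrightarrow{(s_*,s'_*)}H_{i-1}(V)\oplus H_{i-1}(W).\]
By induction $U$, $V$ and $W$ have no homology in positive degrees. So it suffices to show that $s_*\colon H_0(U)\to H_0(V)$ is injective, that is, that $s$ is injective on components.

Let $c$ and $c'$ be vertices of $U$ such that $s(c)$ and $s(c')$ lie in one component of $V$. Join $s(c)$ to $s(c')$ by a shortest sequence of sweeps in $X_{A'}$. Both ends contain $P$, and $e$ survives because it lies in no flank of a sector in $A'$. By Lemma~\ref{lem:survive} all of $P$ survives. Replacing $P$ by $d$ throughout the sequence joins $c$ to $c'$ in $U$.
\end{proof}

\section{Computation of the homology of sleek summands}\label{sec:homology}

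A \emph{move} is a strum or the inverse of a strum, and it has the color of its sector. The move that adds $P-d_P$ is available at $c\in\K$ when $c$ contains $d_P$. Its inverse is available when $c$ contains $P$.

\begin{lemma}\label{lem:independent}
A move of one color does not change the set of available moves of the other color.
\end{lemma}

\begin{proof}
Different sectors have different diagonals. So it suffices to show that two flanks $P$ and $Q$ that are contained in some $c\in\K$, and that share an edge, have the same color.

Walking backward along $c$ from a shared edge, we find that the first edge of one flank, say $Q$, is an edge $e_i$ of the other flank $P=e_0\cdots e_\delta$. Then $v_i$ is the side corner of $Q$, so $c$ turns at $v_i$. Since $P$ goes straight at $v_1,\dots,v_{\delta-1}$, we have $i=0$ or $i=\delta$. By Lemma~\ref{lem:color}(1), both flanks have the color of $v_i$.
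\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:product}]
By Proposition~\ref{prop:differential}, $SFC(\phi,\cC,\gamma)$ is a direct summand. Choose $c_0\in\K$ without diagonals. Let $R$ and $L$ be the sets of multi-loops reached from $c_0$ by red moves and by blue moves, respectively. Then $R$ is the set of cells of a component $\Xr$ of $X_A$, where $A$ is the set of all red sectors. Likewise $L$ is the set of cells of a component $\Xb$ for the blue sectors. By Proposition~\ref{prop:acyclic}, both components have the homology of a point.

By Lemma~\ref{lem:independent}, a red move and a blue move available at the same multi-loop can be performed one after the other, in either order. Given $a\in R$ and $b\in L$, take a sequence of red moves from $c_0$ to $a$ and a sequence of blue moves from $c_0$ to $b$, and fill in the grid of commuting squares between them. Its far corner is the element of $\K$ with $1$-chain
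\[\Phi(a,b)=a+b-c_0.\]
This element is reached from $a$ by blue moves and from $b$ by red moves. So by Lemma~\ref{lem:independent} again, \emph{the moves available at $\Phi(a,b)$ are exactly the red moves available at $a$ and the blue moves available at $b$.} This has two consequences.

First, by Proposition~\ref{prop:differential}, the map $\Phi\colon R\times L\to\K$ induces a chain map
\[C_*(\Xr)\otimes C^*(\Xb)\longrightarrow SFC(\phi,\cC,\gamma).\]

Second, regard $R$, $L$ and $\K$ as graphs whose edges are moves. Then $\Phi$ is a covering map from the Cartesian product graph $R\times L$ to the connected graph $\K$. Let $m\geq1$ be its degree, and let $|c|$ denote the number of diagonals in $c$. Since $|\Phi(a,b)|=|a|+|b|$, we have
\[1=\chi(\Xr)\,\chi(\Xb)=\sum_{(a,b)\in R\times L}(-1)^{|a|+|b|}=m\sum_{c\in\K}(-1)^{|c|}.\]
Hence $m=1$ and the chain map is an isomorphism, which proves Theorem~\ref{thm:product}. The K\"unneth formula now gives
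\[H_*(SFC(\phi,\cC,\gamma))\cong H_*(\Xr)\otimes H^*(\Xb)\cong\F.\qedhere\]
\end{proof}

\section{Application to suspension flows}\label{sec:applications}

Suppose that $\phi$ is the suspension flow of a pseudo-Anosov map. The \emph{period} of a multi-loop or multi-orbit is its algebraic intersection number with the fiber of $Y^\sharp$. The $\mathrm{spin}^c$-grading of a generator $\x$ is given by the homology class of $\gamma_\x$ \cite[Theorem 1.2]{AT25a}. So the generators of period $n$ span a direct summand, whose homology is denoted by $SFH(Y^\sharp,n)$. The following part of \cite[Theorem 1.8]{AT25b} can be deduced without Fried pants.

\begin{cor}[Alfieri--Tsang]
Let $p$ be the least period of a closed orbit of $\phi^\sharp$. For $p\leq n<2p$, the dimension of $SFH(Y^\sharp,n)$ is the number of closed orbits of $\phi^\sharp$ of period $n$.
\end{cor}

\begin{proof}
Every loop of $G_+$ is homotopic to a closed orbit, so it has period at least $p$. A multi-loop of period $n$ is therefore a single loop. It is embedded, since a loop that visits a vertex twice splits there into two loops. Thus every multi-orbit of period $n$ is a single sleek orbit, and each contributes one dimension by Theorem~\ref{thm:main}.
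\end{proof}

\end{document}
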